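# The Segment Number: Tight Upper Bounds for Triconnected and General Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many line segments are needed to draw an $n$-vertex planar graph without crossings? Goeßmann et al. [WG'22] proved that $n+3$ suffice if the graph is triconnected and 4-regular. We first extend their theorem to all triconnected planar graphs of minimum degree at least 4, for which $m-n+3$ segments suffice, where $m$ is the number of edges.

We then remove both hypotheses. Every triconnected plane graph can be drawn with $2n-2$ segments. This is optimal and improves the bounds $5n/2-3$ for this class and $(7n-10)/3$ for triangulations. Every planar graph can be drawn with $9n/4-3$ segments, down from $(8n-14)/3$, and some planar graphs need $9n/4-O(\sqrt n)$. If the embedding is prescribed, the optimal bound is $5n/2-4$.

## 1 Introduction

When edges of a drawing line up, the drawing consists of fewer geometric objects. Schulz [17] calls the number of these objects the *visual complexity*. For straight-line drawings, the objects are the *segments*, the maximal paths that are drawn straight. Following Dujmović, Eppstein, Suderman, and Wood [5], the *segment number* $\operatorname{seg}(G)$ of a planar graph $G$ is the minimum number of segments in a crossing-free straight-line drawing of $G$. We determine its worst-case growth.

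**Previous work.** Dujmović et al. [5] drew triconnected plane graphs with $5n/2-3$ segments and plane 3-trees with $2n-2$ segments. They found plane 3-trees that need $2n-2$ segments, and triangulations that need $2n-6$ in every embedding. For even $n\ge4$, some biconnected plane graphs need $5n/2-4$ segments [6, Lem. 8].

Durocher and Mondal [7] obtained the upper bounds $(7n-10)/3$ for triangulations and $(9n-9)/4$ for 4-connected triangulations. Their work gives $(8n-14)/3$ for all planar graphs, as noted by Kindermann et al. [14]. Triconnected cubic planar graphs other than $K_4$ have segment number $n/2+3$ [13, 15]. For triconnected 4-regular planar graphs, Goeßmann et al. [10] proved the upper bound $n+3$ and gave examples that need $n$ segments. They posed the problem of closing the remaining gaps.

**Other related work.** Several of our tools have been used before. Placing a new vertex on the extension of an earlier edge is the basic step in [5, 7]. Durocher and Mondal [7] also exploit the three colors of an extremal Schnyder wood. Aerts and Felsner [1] enforce angles of size $\pi$ by linear equations. Our vertex orders are the ordered path partitions of Badent et al. [3], in the form established by Alam et al. [2].

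| Graph class | Previous upper bound | New upper bound | Existential lower bound |
|---|---|---|---|
| planar | $(8n-14)/3$ [7, 14] | $9n/4-3$ (Thm. 4) | $9n/4-O(\sqrt n)$ (Prop. 2) |
| plane | $(8n-14)/3$ [7, 14] | $5n/2-4$ (Thm. 5) | $5n/2-4$ [6] |
| planar 3-conn. | $5n/2-3$ [5] | $2n-2$ (Thm. 3) | $2n-6$; plane: $2n-2$ [5] |
| triangulation | $(7n-10)/3$ [7] | $2n-2$ (Thm. 3) | $2n-6$; plane: $2n-2$ [5] |
| 4-conn. triangulation | $(9n-9)/4$ [7] | $2n-3$ (Thm. 2) | |
| planar 3-conn., degrees $\ge4$ | $n+3$ if 4-regular [10] | $m-n+3$ (Thm. 2) | $m-n$ for $m=2n$ [10] |

*Table 1. Bounds on the number of segments. "Plane" means that the embedding is prescribed.*

**Contribution and outline.** In Sect. 2 we extend the theorem of Goeßmann et al. to arbitrary degrees of at least 4. In Sect. 3 we admit vertices of degree 3 and obtain the optimal bound for triconnected plane graphs. In Sect. 4 we drop the connectivity assumption and show that the worst case is $9n/4$, up to a lower-order term. Sect. 5 treats prescribed embeddings. Table 1 lists the results. Proofs of statements marked ⋆ are in the appendix.

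**Notation and terminology.** Graphs are simple, and drawings are straight-line and crossing-free. A *plane* graph comes with an embedding and an outer face, which its drawings must respect. Vertices and edges on the outer face are *outer*; all others are *internal*. A path is *internal* if its edges and interior vertices are. A drawing is *(strictly) convex* if every face is bounded by a (strictly) convex polygon.

A *sector* at a vertex $v$ is the open angle between two consecutive edges at $v$. The *extension* of an edge at $v$ is the ray from $v$ in the opposite direction. A *flat* at $v$ is a pair of edges that leave $v$ in opposite directions. A segment with $j$ edges contains $j-1$ flats, so

$$\#\text{segments}=\#\text{edges}-\#\text{flats}.\tag{1}$$

## 2 Triconnected Planar Graphs of Minimum Degree 4

**Overview.** As in [10, 12], we recursively cut a convex polygon along straight paths. The difficult case is a triangle that cannot be cut by a single path. Goeßmann et al. resolve it with a "windmill" of three paths, whose construction uses the upper bound on the degrees. We use three paths with a common endpoint, as Hong and Nagamochi [12] do, and create a flat at that endpoint by a projective map.

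**Existence of convex drawings.** A biconnected plane graph is *internally triconnected* if every internal vertex has three paths to the outer cycle that share only this vertex. A path is *archfree* if the boundary of each internal face meets it in a subpath or not at all. A convex drawing of the outer cycle is *compatible* if each of its sides is an archfree path. The following facts are collected in [10, Sect. 2].

**Lemma 1 ([10, 11, 18, 19]).** *Let $G$ be an internally triconnected plane graph.*

1. *The closed interior of any cycle of $G$ is internally triconnected.*
2. *Two outer vertices that are joined by an internal path are joined by an archfree internal path.*
3. *Every compatible drawing of the outer cycle extends to a convex drawing of $G$.*

**Algorithm.**

**Theorem 1.** *Let $G$ be an internally triconnected plane graph. Every compatible drawing $\Gamma^o$ of its outer cycle extends to a convex drawing of $G$ with a flat at every internal vertex of degree at least 4.*

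*Proof.* We use induction on the number of internal faces and may assume that $G$ has an internal edge.

*Case 1: some internal path joins two outer vertices that share no side of $\Gamma^o$.* Choose such a path archfree and draw it straight. Its interior vertices get flats. Both resulting polygons are compatible, so induction applies.

*Case 2: there is no such path.* Consider a bridge of the outer cycle, that is, a chord, or a component of internal vertices together with its incident edges. Any two of its attachment vertices share a side. In the drawing from Lemma 1(3), the bridge lies in the convex hull of its attachment vertices, so they are not all on one side. Hence $\Gamma^o$ is a triangle $abc$, and every bridge is attached exactly to $a,b,c$. All other outer vertices have degree 2.

Take an internal vertex $v$ and internal paths $P_a,P_b,P_c$ from $v$ to $a,b,c$ that share only $v$. Let $C$ be the cycle formed by $P_b$, $P_c$, and the sides $ba$ and $ac$. Make $P_a$ archfree in the closed interior of $C$, using Lemma 1. Internal faces outside $C$ meet $P_a$ at most in $v$, so $P_a$ is archfree in $G$. Treat $P_b$ and $P_c$ in the same way.

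Place $v$ inside $abc$. We draw the three paths straight, which yields three compatible triangles. If $\deg(v)=3$, we fill them by induction.

Otherwise one of them, say $abv$, has an internal edge $e$ at $v$. Fill this triangle first. Rescaling the barycentric coordinates with respect to $a,b,v$ by positive factors maps the triangle projectively onto itself. Such a map preserves flats and convexity, and it can turn $e$ into any direction that enters the triangle. Turn $e$ onto the extension of the segment $cv$, which creates a flat at $v$. Move the degree-2 vertices of side $ab$ back to their prescribed positions. Finally, fill the other two triangles by induction, using the positions now fixed on $P_a$ and $P_b$. ∎

**Universal upper bound.**

**Theorem 2.** *A triconnected plane graph with $n$ vertices, $m$ edges, and no internal vertex of degree 3 has a convex drawing with at most $m-n+3$ segments.*

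*Proof.* Draw the outer cycle as a triangle. This is compatible, since an internal face shares at most a vertex or an edge with the outer cycle. By Theorem 1, all vertices but the three corners get a flat. Apply (1). ∎

For 4-regular graphs this is the bound $n+3$ of [10]. For 4-connected triangulations it is $2n-3$.

## 3 Triconnected Planar Graphs

**Overview.** A degree-3 vertex inside a triangle cannot have a flat, but it can create one at a neighbor. We insert the vertices path by path. Each path is placed either on the extension of an existing edge or very close to an outer vertex. The second kind of step disturbs earlier flats, and we repair them by solving a linear system. We prove more than this section needs, because Sect. 4 uses the additional freedom.

Until Theorem 3, $K$ is a triconnected plane graph with $n$ vertices and $m$ edges whose outer face is a triangle $a_1a_2a_3$, in counterclockwise order.

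**Schnyder woods.** A *Schnyder wood* directs each edge in one or both directions and gives each direction a color in $\{1,2,3\}$, taken modulo 3. The following rules apply.

- The two directions of a bidirected edge have different colors.
- Each vertex $v$ has exactly one outgoing edge $e_i(v)$ of each color $i$, and $e_1(v),e_2(v),e_3(v)$ are in counterclockwise order. At $a_i$, these are the two outer edges and a half-edge $e_i(a_i)$ in the outer face.
- An edge that enters $v$ in color $i$ lies in the counterclockwise range from $e_{i+1}(v)$ to $e_{i+2}(v)$, ends included.
- No internal face is bounded by a directed cycle of one color.

Schnyder woods exist [8]. An *in-edge* of $v$ is a unidirected edge that enters $v$. Thus the in-edges of color $i$ are exactly the edges strictly between $e_{i+1}(v)$ and $e_{i+2}(v)$.

Fix a wood and a *top color*. We state everything for top color 1; the other two cases arise by shifting the colors cyclically. A *chain* is a maximal path, possibly a single vertex, whose edges are bidirected in colors 2 and 3.

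**Lemma 2 ([2, Sect. 2.2]; see also [16, Lem. 11]).** *The chains can be ordered as $Z_0=(a_2,a_3),Z_1,\dots,Z_h,Z_{h+1}=(a_1)$ such that the following holds, where $K_j$ is the subgraph induced by $Z_0\cup\dots\cup Z_j$.*

1. *For $1\le j\le h$, the chain $Z_j=(z_1,\dots,z_\ell)$ lies in the outer face of $K_{j-1}$. The edges $e_2(z_1)$ and $e_3(z_\ell)$ lead to distinct vertices $u$ and $w$, which appear in this order on the contour of $K_{j-1}$ (its outer path from $a_2$ to $a_3$ that faces $a_1$). The other edges between $Z_j$ and $K_{j-1}$ are the in-edges of color 1 of $z_1,\dots,z_\ell$. They come from vertices strictly between $u$ and $w$.*
2. *For $v\ne a_1$, the head of $e_1(v)$ lies in a later chain than $v$ and than every other neighbor of $v$.*

We think of the chains as being inserted in this order, and of the contour as running from left to right. We call $u$ and $w$ the *attachments* of $Z_j$. An inserted vertex $v$ is *active* until the head of $e_1(v)$ is inserted. Active vertices lie on the contour.

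The *middle edges* of an internal vertex $v$ are its in-edges of color 1. Its *lower edges* are, from left to right, $e_2(v)$, the middle edges, and $e_3(v)$. Its other edges are *upper edges*.

**Leaders and children.** If a chain is entered in color 1, but only by unidirected edges, we choose one of its vertices that has a middle edge as its *leader*.

If a chain $Z_j$ with $2\le j\le h$ is not entered in color 1 at all, we call it a *child* of the attachment that was inserted later, breaking ties arbitrarily. It is thus either a *left child* of $w$ or a *right child* of $u$. Both attachments of a child remain active after its insertion.

Let $\sigma(v),\lambda(v),\rho(v)\in\{0,1\}$ indicate whether $v$ is a leader, has a left child, and has a right child, respectively.

**Lemma 3.**

1. *If $Z$ is a child of $v$, then the attachments of $Z$ are consecutive active vertices from the insertion of $v$ until that of $Z$. Hence $v$ is internal and has at most one child on each side. The edge to its left child is an in-edge of color 3 next to $e_2(v)$, and the edge to its right child is an in-edge of color 2 next to $e_3(v)$.*
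2. $m-\sum_v\big(\sigma(v)+\lambda(v)+\rho(v)\big)\le 2n-2$.

*Proof.* (1) Just before $Z$ is inserted, no vertex between its attachments is active, since such a vertex would send its edge of color 1 into $Z$. If chains had been inserted between the attachments after $v$, the last of them would still be active. So this part of the contour, and which of its vertices are active, has not changed since $v$ was inserted. The remaining claims follow.

(2) Let $\nu=n-3$, and let $b$ be the number of internal bidirected edges that carry color 1. Exactly $\nu-h$ internal edges belong to chains, so $m=3+3\nu-(\nu-h)-b$. Each of $Z_2,\dots,Z_h$ has a leader, is a child, or is entered in color 1 by one of those $b$ edges. Hence the sum is at least $h-1-b$, and the difference is at most $2\nu+4=2n-2$. ∎

**Algorithm.** A *plan* for an internal vertex $v$ specifies an *aim*, which is either a middle edge or a sector between two consecutive lower edges. The plan may also specify a *guide* for the left child, which is a lower edge to the right of the aim. Likewise, it may specify a guide for the right child, which is a lower edge to the left of the aim. An upper edge of $v$ is *guided* if it leads to a child of $v$ that has a guide.

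**Lemma 4 (⋆).** *For every choice of plans, $K$ has a strictly convex drawing with the following properties at each internal vertex $v$.*

- **(D1)** *The lower edges span an angle smaller than $\pi$. The extension of every unguided upper edge lies strictly inside this angle.*
- **(D2)** *If the aim is an edge, it forms a flat with $e_1(v)$. If it is a sector, it contains the extensions of all unguided upper edges.*
- **(D3)** *Every guided edge forms a flat with its guide.*

*Moreover, the drawing is flexible: small movements of the internal vertices can give the flats in (D2) and (D3), simultaneously and independently, any angles sufficiently close to $\pi$.*

The *standard plan* aims at a middle edge if there is one, and at the sector between $e_2(v)$ and $e_3(v)$ otherwise. It guides the left child by $e_3(v)$ and the right child by $e_2(v)$. It yields at least $\sigma(v)+\lambda(v)+\rho(v)$ flats at $v$.

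**Universal upper bound.**

**Theorem 3.** *Every triconnected plane graph with $n$ vertices has a drawing with at most $2n-2$ segments in which all internal faces are strictly convex.*

*Proof.* If the outer face is a triangle, use the standard plans, Lemma 3(2), and (1). Otherwise take three consecutive outer vertices $x,s,t$. Face boundaries of triconnected plane graphs have no chords, so we can add the edge $xt$ such that $xst$ becomes the outer face. Draw this graph and delete $xt$, which is a segment by itself. ∎

The plane 3-trees of Dujmović et al. [5] show that this bound is optimal for every $n\ge4$.

## 4 General Planar Graphs

**Overview.** We decompose the graph along separation pairs and give each vertex a budget of $9/4$ segments. A part hanging at a separation pair may exceed its budget by $1/2$. We recover this excess by aligning edges of the part with other edges at one vertex of the pair. For a fixed top color, this is possible only along some edges and occasionally loses a flat. We therefore average over the three top colors.

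**Slots.** Let $K$ be as in Sect. 3, with nonnegative integer weights on its internal edges. The weight of an edge will be the number of parts to be aligned along it.

A *slot* for an edge $e$ at its endpoint $v$ is a closed wedge of positive angle with apex $v$ that lies in a sector next to $e$, at angular distance less than $\pi$ from $e$. Its two bounding rays will carry edges, so we treat them as edges when counting flats.

For top color 1, an internal vertex $v$ *serves* those of $e_2(v)$ and $e_3(v)$ that do not belong to a chain. No edge is served twice for the same top color. Every internal edge is served for exactly two top colors: a unidirected edge for the two colors that it does not carry, and a bidirected edge for the two that it carries.

Let $p$ and $q$ be the weights of $e_2(v)$ and $e_3(v)$, where a chain edge counts as 0. We say that $v$ *fails to the left* if

- $\sigma(v)=\lambda(v)=1$ and $p-q$ is positive and odd, and
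- in case $p-q=1$, the vertex $v$ has exactly one middle edge, and $e_1(v)$ is its only upper edge that does not lead to a child of $v$.

Failing *to the right* is symmetric.

**Lemma 5 (⋆).** *Every internal vertex $v$ has a plan with the following property. In the drawing of Lemma 4, there are $p$ slots for $e_2(v)$ and $q$ slots for $e_3(v)$ at $v$, disjoint apart from $v$, such that the number of flats at $v$ is at least*
$$\sigma(v)+\lambda(v)+\rho(v)+p+q,$$
*or at least this number minus one if $v$ fails.*

The next lemma is the main technical step.

**Lemma 6 (⋆).** *Let $P$ be the total weight. For some Schnyder wood and some top color, the total weight of the served edges minus the number of failing vertices is at least $P/2-(n-4)/4$.*

**Pieces.** A *piece* is a graph $H$ with two nonadjacent *poles* $s,t$ such that $H+st$ is planar and biconnected, and $H-\{s,t\}$ is nonempty and connected. Its *size* is the number of its non-pole vertices.

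The decomposition of $H+st$ into triconnected components [4] provides a *skeleton* $K$ that contains $st$ and is either a triangle or a triconnected planar graph. The piece $H$ arises from $K-st$ by attaching to each edge $yz$ any number of smaller pieces with poles $y,z$, and then deleting some of the edges that have received a piece. We call $H$ *serial* if $K$ is a triangle and *rigid* otherwise.

A drawing of $H$ is *one-sided* if all non-pole vertices lie strictly on one side of the line $st$. For a point $z$ on that side, let $\xi(z)$ and $\zeta(z)$ be the cotangents of the angles of the triangle $stz$ at $s$ and at $t$. Let $\xi_0$ and $\xi_1$ be the minimum and the maximum of $\xi$ over the neighbors of $s$. The drawing is *$\varepsilon$-tight at $s$* if $\xi_0<\xi_1$ and every non-pole vertex $z$ satisfies $\xi(z)\ge\xi_0-\varepsilon(\xi_1-\xi_0)$.

For $s=(0,0)$ and $t=(1,0)$, the point $(X,Y)$ has $(\xi,\zeta)=(X/Y,(1-X)/Y)$. These are projective coordinates. They map the upper half-plane onto $\{\xi+\zeta>0\}$ and turn the edges at the poles into axis-parallel rays. Hence, for $\alpha>0$, any $\beta$, and large $\gamma$, the map
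$$(\xi,\zeta)\mapsto(\alpha\xi+\beta,\ \zeta+\gamma)$$
turns a one-sided drawing into another one with the same flats. We use it in two ways.

- If $\beta$ and $\gamma$ are large, we obtain a *thin* copy. It lies in a triangle with base $st$ and arbitrarily small base angles.
- Given a slot for $st$ at $s$ and an $\varepsilon$-tight drawing, choose $\alpha,\beta$ such that the two extreme edges at $s$ lie on the bounding rays of the slot. The copy then *fills* the slot. For small $\varepsilon$ and large $\gamma$, it lies in a triangle with base $st$ that reaches beyond the slot by an arbitrarily small angle at $s$ and has an arbitrarily small angle at $t$.

In both cases the triangle can be made arbitrarily close to the segment $st$.

**Proposition 1.** *A piece of size $k$ has a one-sided drawing with at most $9k/4$ segments if it is serial, and with at most $9k/4+1/2$ segments if it is rigid. In the rigid case, the drawing can be chosen $\varepsilon$-tight at $s$, for any given pole $s$ and any $\varepsilon>0$.*

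*Proof.* We use induction on $k$. Let the skeleton $K$ have $N$ vertices. Embed it with $st$ on the outer face, and let $x$ be the other neighbor of $s$ on the outer cycle. If necessary, add an auxiliary edge $xt$ so that the outer face is the triangle $stx$.

For each edge of the skeleton that was deleted in forming $H$, other than $st$, choose one of its pieces as its *substitute*. For now we draw the edge instead of the substitute. The weight of an edge is the number of its rigid pieces that are not substitutes.

*Step 1: the skeleton and its slots.* If $K$ is a triangle, draw it arbitrarily. Otherwise take the wood and top color from Lemma 6, the plans and slots from Lemma 5, and the drawing from Lemma 4.

The outer edges $xs$ and $xt$ get their slots at $x$. Call these edges $g$ and $g'$, with weights $p\ge q$. Let $g_1$ be the edge at $x$ that follows $g$ inside the triangle; possibly $g_1=g'$. We choose the following slots:

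- $q$ slots for $g$ in the outer face between $g$ and the extension of $g'$, and the $q$ opposite slots for $g'$;
- $\lfloor(p-q)/2\rfloor$ slots for $g$ between $g$ and $g_1$, and the opposite slots in the outer face, also for $g$;
- if $p-q$ is odd, a narrow slot for $g$ bounded by the extension of $g_1$.

This gives $p+q$ flats at $x$.

*Step 2: the pieces.* Fill the slots with the corresponding rigid pieces, drawn by induction and sufficiently tight at the apex of the slot. On each side of an edge $e$, start with the slot farthest from $e$. When a slot is about to be filled, no edge leaves its apex between $e$ and the far side of the slot. Thus the triangle containing the new piece meets the existing drawing only in $e$ if it is close enough to $e$. We also keep its angle at the other endpoint so small that it obstructs no slot there. Afterwards, insert the serial pieces that are not substitutes as thin copies.

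*Step 3: the substitutes.* Replace each deleted edge $e$ by a thin copy of its substitute. At each endpoint, one edge of the substitute takes over the role of $e$. Its direction differs from that of $e$ by an arbitrarily small angle.

By flexibility, we can bend the flats of $K$ by exactly the angles that compensate for these deviations. Thin copies follow their edges by similarities. We then restore the flats that involve slots by slightly changing the parameters $\alpha,\beta$ of the pieces that fill them. All these changes tend to zero as the substitutes get thinner, so they cause no crossings. Finally, delete $st$ and the auxiliary edge.

*Counting.* Let $k'=k-(N-2)$ be the total size of the smaller pieces. They use at most $9k'/4$ segments, plus an excess of $1/2$ for each rigid one. The excess of a substitute is covered by the edge that it replaces. The excess on the outer edges is covered by the flats at $x$. Deleting $st$ saves one segment. Deleting the auxiliary edge costs nothing, because its segment ends at $t$.

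In the serial case we get at most $2+9k'/4\le 9k/4$ segments. In the rigid case the remaining excess is $P/2$, where $P$ is the total weight of the internal edges. By (1) and Lemmas 3(2), 5, and 6, the number of segments is at most
$$(2N-3)+\frac{9k'}4+\frac P2-\Big(\frac P2-\frac{N-4}4\Big)=\frac{9k}4+\frac12 .$$

*Shape.* The skeleton lies in the triangle $stx$. All smaller pieces are arbitrarily close to their edges, and there are no slots at $s$ or $t$. So the drawing is one-sided. Moreover, both $\xi_0$ and the minimum of $\xi$ over all non-pole vertices are arbitrarily close to $\xi(x)$. In the rigid case, $s$ has an internal edge in $K$, so $\xi_1-\xi_0$ stays bounded away from zero. This gives $\varepsilon$-tightness. ∎

**Universal upper bound.**

**Theorem 4.** *Every planar graph $G$ with $n\ge2$ vertices satisfies $\operatorname{seg}(G)\le 9n/4-3$.*

*Proof.* We may assume that $G$ is connected. Let $B$ be a block with $n_B\ge3$ vertices, and let $s$ be any of its vertices. Then $s$ has a neighbor $t$ in $B$ that is not a cut vertex of $B-s$; if $B-s$ has cut vertices, such a neighbor lies in each of its leaf blocks. Thus $B-st$ is a piece. By Proposition 1, $B$ has a drawing with at most
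$$1+\tfrac94(n_B-2)+\tfrac12=\tfrac94(n_B-1)-\tfrac34$$
segments in which $s$ is a corner of the convex hull. The bound on the right also holds if $B$ is a single edge.

Add the blocks one at a time along the block tree. An affine copy of each new block fits into a small free wedge at its cut vertex. Since $\sum_B(n_B-1)=n-1$, the total is at most $\frac94(n-1)-\frac34$. ∎

**Existential lower bound.** The factor $9/4$ is optimal. In particular, Theorem 3 does not extend to biconnected graphs, even if the embedding may be chosen freely.

**Proposition 2.** *For every $r\ge1$, there is a biconnected planar graph $G_r$ with $n=4r^2+2$ vertices and $\operatorname{seg}(G_r)\ge 9r^2-12r=9n/4-O(\sqrt n)$.*

*Proof.* Let $R$ consist of a $K_4$ on $x,y,x',y'$, a vertex $z$ adjacent to $x,x',y'$, and a vertex $z'$ adjacent to $y,x',y'$. This is a triangulation. Call $xy$ its *entry* and $x'y'$ its *exit*. A *strand* consists of $r$ copies of $R$, where the exit of each copy is the entry of the next. Form $G_r$ from $r$ strands by identifying their first entries. It has $4r^2+2$ vertices and $11r^2+1$ edges.

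Consider any drawing of $G_r$. If two copies of $R$ share an edge that is internal in one of them, the other copy lies in a triangular face at this edge. So the edge is outer in the other copy. Hence, in all strands but at most one, the entry of the first copy is an outer edge of that copy. Entry and exit are disjoint, so they cannot both be outer. By induction, every copy in such a strand has an outer entry and an internal exit, and all later copies lie in one of its two faces at the exit.

Consider such a copy. By symmetry, its outer face is $xyx'$ and the later copies lie in the face $x'y'z$. There is no flat at $x'$, $z$, or $z'$. All edges at $y'$ except $y'y$ and $y'z'$ lie in the closed triangle $xx'y'$. So there are at most two flats at $y'$.

The vertices of the remaining strand have at most $11r$ flats. The two vertices common to all strands have degree $3r+1$, and hence at most $3r+1$ flats in total. By (1), the number of segments is at least
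$$11r^2+1-2r(r-1)-11r-(3r+1)=9r^2-12r.\qquad ∎$$

## 5 Further Results and Open Problems

Theorem 3 also settles the case of a prescribed embedding. By [6, Lem. 8], the following bound is attained for every even $n\ge4$.

**Theorem 5.** *Every plane graph with $n\ge3$ vertices has a drawing with at most $5n/2-4$ segments.*

*Proof.* The case $n=3$ is trivial. Otherwise add $d$ edges to obtain a plane triangulation, draw it by Theorem 3, and delete these edges again. Each deletion adds at most one segment. So the number of segments is at most $2n-2+d$. It is also at most the number of edges, $3n-6-d$. The average of these two bounds is $5n/2-4$. ∎

Some questions remain. Is the term $O(\sqrt n)$ in Proposition 2 necessary? For large triconnected 4-regular graphs, we have not narrowed the range between $n$ and $n+3$. Can the factor 2 be improved for 4-connected triangulations? Finally, our drawings rely on repeated small perturbations. How closely can the bounds be approached on a grid of polynomial size?

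## References

1. N. Aerts, S. Felsner. Straight line triangle representations. *Discrete Comput. Geom.* 57, 2017.
2. M. J. Alam, W. Evans, S. G. Kobourov, S. Pupyrev, J. Toeniskoetter, T. Ueckerdt. Contact representations of graphs in 3D. *WADS* 2015. Full version: arXiv:1501.00304.
3. M. Badent, U. Brandes, S. Cornelsen. More canonical ordering. *J. Graph Algorithms Appl.* 15, 2011.
4. G. Di Battista, R. Tamassia. On-line maintenance of triconnected components with SPQR-trees. *Algorithmica* 15, 1996.
5. V. Dujmović, D. Eppstein, M. Suderman, D. R. Wood. Drawings of planar graphs with few slopes and segments. *Comput. Geom.* 38, 2007.
6. V. Dujmović, M. Suderman, D. R. Wood. Really straight graph drawings. *GD* 2004. arXiv:cs/0405112.
7. S. Durocher, D. Mondal. Drawing plane triangulations with few segments. *Comput. Geom.* 77, 2019.
8. S. Felsner. Convex drawings of planar graphs and the order dimension of 3-polytopes. *Order* 18, 2001.
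9. S. Felsner. Lattice structures from planar graphs. *Electron. J. Combin.* 11, R15, 2004.
10. I. Goeßmann, J. Klawitter, B. Klemz, F. Klesen, S. Kobourov, M. Kryven, A. Wolff, J. Zink. The segment number: Algorithms and universal lower bounds for some classes of planar graphs. *WG* 2022. arXiv:2202.11604.
11. S.-H. Hong, H. Nagamochi. Convex drawings of graphs with non-convex boundary constraints. *Discrete Appl. Math.* 156, 2008.
12. S.-H. Hong, H. Nagamochi. Convex drawings of hierarchical planar graphs and clustered planar graphs. *J. Discrete Algorithms* 8, 2010.
13. A. Igamberdiev, W. Meulemans, A. Schulz. Drawing planar cubic 3-connected graphs with few segments: Algorithms & experiments. *J. Graph Algorithms Appl.* 21, 2017.
14. P. Kindermann, T. Mchedlidze, T. Schneck, A. Symvonis. Drawing planar graphs with few segments on a polynomial grid. *GD* 2019. arXiv:1903.08496.
15. D. Mondal, R. I. Nishat, S. Biswas, M. S. Rahman. Minimum-segment convex drawings of 3-connected cubic plane graphs. *J. Comb. Optim.* 25, 2013.
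16. C. Ortlieb, J. M. Schmidt. Toward Grünbaum's conjecture. arXiv:2402.05681, 2024.
17. A. Schulz. Drawing graphs with few arcs. *J. Graph Algorithms Appl.* 19, 2015.
18. C. Thomassen. Plane representations of graphs. In *Progress in Graph Theory*, 1984.
19. W. T. Tutte. Convex representations of graphs. *Proc. London Math. Soc.* 10, 1960.

# Appendix

## A Proofs Omitted in Section 3 (Triconnected Planar Graphs)

**Proof of Lemma 4.** Put $a=a_1$ at $(0,0)$, $a_2$ at $(1,0)$, and $a_3$ at $(0,1)$. We identify vertices with their positions, viewed as complex numbers. Let $K_j^+$ be $K_j$ together with $a$ and an edge $va$ for every active vertex $v$. This edge stands in for $e_1(v)$. Thus $K_0^+$ is the outer triangle and $K_h^+=K$. We draw these graphs in turn and maintain three invariants.

- **(I1)** The drawing is strictly convex and satisfies (D1)–(D3) for the edges present.
- **(I2)** Let $v$ be internal, and let $u'$ and $w'$ be the nearest active vertices to its left and right just after its insertion. The extension of $e_3(v)$ at $v$ enters the interior of the triangle $u'va$. The extension of $e_2(v)$ enters the interior of the triangle $vw'a$.
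- **(I3)** The internal vertices are the unique solution of a square linear system. It has one equation $y=(1-\tau)y'+\tau y''$ with real $\tau$ for each flat in (D2) and (D3), where $y,y',y''$ are the three vertices of the flat in some order. Every other equation has the form $y=\text{const}$.

Let $Z_j=(z_1,\dots,z_\ell)$ be the next chain, with attachments $u$ and $w$.

*Case 1: $Z_j$ is a child with a guide.* By symmetry, it is the left child of $w$. By Lemma 3(1), the triangle $uwa$ is the one named in (I2) for $w$. By convexity it lies in a face.

The guide is to the right of the aim. So its extension lies between the edge $wa$ (excluded) and the extension of $e_3(w)$ (included). By (I2), it hits $ua$ in an interior point $o$. Place $z_\ell$ on the segment $wo$, close to $o$. Place $z_1,\dots,z_{\ell-1}$ inside the triangle $uz_\ell o$ such that the polygon $uz_1\dots z_\ell w$ is strictly convex. Join all $z_i$ to $a$.

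The drawing remains strictly convex. Each $z_i$ has three sectors, all smaller than $\pi$, so the extension of each of its edges lies in the opposite sector. This gives (D1), (D2), and (I2) at $z_i$. We have created the required flat at $w$. The direction of $uz_1$ is arbitrarily close to that of $ua$, so (D1) and (D2) persist at $u$.

Add the equation that expresses $z_\ell$ by the two endpoints of the guide, and fix the other $z_i$ by constants. The solution remains unique.

*Case 2: otherwise.* The active vertices strictly between $u$ and $w$ are the tails of the middle edges of $z_1,\dots,z_\ell$, and they appear around $a$ in this order. We can therefore choose distinct points $d_1,\dots,d_\ell$, in this order on the hyperbola $\{XY=1,\ X>0\}$ and strictly between the rays $au$ and $aw$, as follows.

- If $z_i$ aims at a middle edge $bz_i$, then $d_i=c_i\,b$ for some real $c_i>0$. We add the equation $z_i=(1-\varepsilon c_i)a+\varepsilon c_i\,b$.
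- If $z_i$ aims at a sector, then the ray $ad_i$ strictly separates the tails of its middle edges to the left of that sector from the tails of those to the right. We add the equation $z_i=\varepsilon d_i$.

Whenever $e_1(v)$ ends in some $z_i$, replace the edge $va$ by $vz_i$. If $va$ belongs to a flat of (D2) at $v$, also replace $a$ by $z_i$ in the equation of that flat.

For $\varepsilon=0$, the new system has a unique solution, namely the old drawing with all $z_i$ at $a$. So the solution is unique for small $\varepsilon>0$. As $\varepsilon\to0$, the old vertices tend to their old positions and $z_i/\varepsilon\to d_i$.

At the old vertices, the equations maintain the flats. All other requirements there are strict inequalities, and each new edge at an old vertex $v$ tends to $va$. So these requirements persist. If $u$ stays active, the new face $uz_1a$ is correctly oriented, because $d_1$ lies strictly between the rays $au$ and $aw$. The same holds at $w$.

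Now consider the limiting directions at $z_i$. The edge to $a$ has direction $-d_i$. An edge to an old vertex $y\ne a$ has the direction of the ray $ay$, which lies in the closed positive quadrant. The edges of the chain have the directions of chords of the hyperbola.

The region above the hyperbola is strictly convex and contains the translated positive quadrant at each of its points. Hence the lower edges of $z_i$ appear in the correct order and span an angle smaller than $\pi$. This angle contains the direction $d_i$ in its interior, at the position prescribed by the aim. The angle is still smaller than $\pi$ and still contains $d_i$ if $u$ or $w$ is replaced by an active vertex farther out. This proves (D1), (D2), and (I2) at $z_i$, and it shows that all sectors at $z_i$ are smaller than $\pi$.

The edges to the contour leave the convex chain in the order of their directions, so they do not cross near $a$. Elsewhere the drawing is a small perturbation of the old one. Thus the invariants hold for small $\varepsilon>0$.

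It remains to prove flexibility. The equation $y=(1-\tau)y'+\tau y''$ says that the triple $(y',y'',y)$ is similar to $(0,1,\tau)$. Adding a small imaginary part to $\tau$ therefore changes the angle of this flat to any prescribed value close to $\pi$. The system stays nonsingular under small changes of all its coefficients, and its solution depends continuously on them. ∎

## B Proofs Omitted in Section 4 (General Planar Graphs)

**Proof of Lemma 5.** By symmetry, $d=p-q\ge0$. We omit the argument $v$ of $\sigma,\lambda,\rho$. Let $g_0=e_2(v),g_1,\dots,g_{\mu+1}=e_3(v)$ be the lower edges from left to right, and let $\bar g_i$ be the extension of $g_i$. The two sectors next to $g_0$ are $\Delta$, bounded by $g_1$, and $\Lambda$, bounded by the leftmost upper edge.

We always guide the right child by $g_0$, which gives $\rho$ flats. By (D1) and (D3), the open wedge between $g_0$ and $\bar g_{\mu+1}$ contains no edge. Neither does the opposite wedge, which is next to $g_{\mu+1}$. We put $q$ pairs of opposite slots into these wedges and obtain $2q$ flats. It remains to place $d$ slots for $g_0$ and to find $\sigma+\lambda+d$ further flats. For $d=0$, the standard plan does this.

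For $d\ge1$, aim at $\Delta$ and leave the left child unguided. By (D2), the unguided upper edges lie strictly between $\bar g_0$ and $\bar g_1$. Hence $\bar g_1,\dots,\bar g_{\mu+1}$ lie in $\Lambda$. The following slots can be chosen disjoint from each other and from the previous ones.

- **(A)** One slot in $\Lambda$ that gives at least $1+\sigma$ flats. It is bounded by $\bar g_1$ and $\bar g_{\mu+1}$ if $\mu\ge1$, and it is a narrow slot bounded by $\bar g_1$ otherwise.
- **(B)** One slot in $\Delta$ that gives $1+\lambda$ flats. It is bounded by the extensions of $e_1(v)$ and of the edge to the left child. If $\lambda=0$, it is a narrow slot bounded by the former.
- **(C)** Any number of pairs of opposite slots, with two flats per pair. One slot of each pair lies in $\Lambda$, between the leftmost upper edge and $\bar g_1$. The other then lies in $\Delta$.

If $d$ is even, use (A), (B), and $(d-2)/2$ pairs. This gives $\sigma+\lambda+d$ flats. If $d$ is odd, use the better of (A) and (B), and $(d-1)/2$ pairs. This gives $\max\{\sigma,\lambda\}+d$ flats. We are one flat short only if $d$ is odd and $\sigma=\lambda=1$.

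If $v$ does not fail in this situation, then $d=1$, and one of two other plans gives the three flats that we need.

- If $\mu\ge2$, aim at $g_1$, guide the left child by $g_2$, and use a narrow slot in $\Lambda$ bounded by $\bar g_{\mu+1}$.
- If two upper edges do not lead to children of $v$, aim at $\Delta$, guide the left child by $g_{\mu+1}$, and use the slot in $\Delta$ bounded by the extensions of these two edges. ∎

For Lemma 6 we need the *completion* of a Schnyder wood [8, 9]. We describe the part that we use. It is a plane digraph with a node for each vertex, each edge, and each internal face of $K$. Give label $i$ to the sectors between $e_{i+1}(v)$ and $e_{i+2}(v)$.

- For an edge $e$ at a vertex $v$, the completion has the arc $v\to e$ if $e$ is outgoing at $v$, and the arc $e\to v$ otherwise.
- For an edge $e$ of an internal face $\varphi$, it has the arc $\varphi\to e$ if the sectors of $\varphi$ at the two ends of $e$ have different labels, and the arc $e\to\varphi$ otherwise. In particular, $\varphi\to e$ whenever $e$ is unidirected.

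We use three facts from [9]. Every internal face has outdegree 3. Reversing a directed cycle yields the completion of another Schnyder wood. Some Schnyder wood has a completion without counterclockwise directed cycles.

**Lemma 7.** *Let $t$ and $v$ be internal vertices such that $tv$ is an in-edge of color 3 of $v$ and no other edge enters $v$ in color 3. If $t$ has an in-edge of color 2, then the completion has a counterclockwise directed cycle with the following properties. It enters $t$ from such an in-edge, continues through $tv$, $v$, and $e_1(v)$, and contains at most one further vertex of $K$. The same holds with colors 1 and 3 exchanged and a clockwise cycle.*

*Proof.* Let $\varphi$ be the face to the left of the edge from $t$ to $v$. Its counterclockwise boundary contains, consecutively, an in-edge $t't$ of color 2 of $t$, the edge $tv$, and $e=e_1(v)$. So the completion contains the path
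$$\varphi\to t't\to t\to tv\to v\to e .$$

If $e$ is bidirected, its other color is 2. Then both sectors of $\varphi$ at $e$ have label 3, and the arc $e\to\varphi$ closes the cycle.

Otherwise $e\to z$, where $z$ is the head of $e$. If $z=t'$, the boundary of $\varphi$ is the desired cycle. If not, let $e'$ be the next edge of $\varphi$ at $z$. The three outgoing arcs of $\varphi$ lead to $t't$, $tv$, and $e$. Hence $e'\to\varphi$. So $e'$ is bidirected, and $z\to e'\to\varphi$ closes the cycle. The last statement follows by reflection. ∎

**Proof of Lemma 6.** Let $\nu=n-3\ge1$. For a given wood, let $f(v)$ be the number of top colors for which the internal vertex $v$ fails, and let $F=\sum_v f(v)$. We will find a wood with
$$F<P/2+3\nu/4.\tag{2}$$
This suffices. The quantity in the lemma sums to $2P-F$ over the three top colors, so it exceeds $P/2-\nu/4$ for one of them. Being an integer, it is then at least $P/2-(\nu-1)/4$.

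*Necessary conditions for failing.* If $v$ fails, then the following holds by Lemma 3(1).

> (∗) Some outgoing edge of $v$ has positive weight, and both its neighbors in the rotation at $v$ are in-edges.

In particular, $v$ has in-edges of two colors.

Let $w_i(v)$ be the weight of $e_i(v)$ if this edge is unidirected, and 0 otherwise. Let $W(v)=w_1(v)+w_2(v)+w_3(v)$. Then $\sum_vW(v)\le P$.

If $v$ fails for top color $i$, it is a leader, so no bidirected edge enters it in color $i$. Hence $(p,q)=(w_{i+1}(v),w_{i+2}(v))$, and this pair has an odd sum. The three such sums cannot all be odd, so $f(v)\le2$ in every wood.

Call $v$ *critical* if $f(v)=2$ and $W(v)\le2$. Then $f(v)-W(v)/2$ is at most $3/2$ if $v$ is critical, at most $0$ if $v$ never fails, and at most $1/2$ otherwise.

*Partners.* Take a wood whose completion has no counterclockwise directed cycle. For a critical vertex $v$, the triple $(w_1(v),w_2(v),w_3(v))$ is a cyclic shift of $(0,1,0)$ or $(1,1,0)$. So there is a unique $i$, the *type* of $v$, with $w_{i+1}(v)=1$ and $w_{i+2}(v)=0$. For top color $i$, the vertex $v$ fails to the left with $p-q=1$. Its *partner* is its neighbor in that left child.

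Let $v$ have type 1 and partner $t$. We claim that $tv$ is the only edge that enters $v$ in color 3. By the definition of failing, it is the only in-edge of that color. The edge $e_2(v)$ is unidirected. If $w_1(v)=1$, so is $e_1(v)$. If $w_1(v)=0$, then $v$ also fails for top color 3, so no bidirected edge enters it in color 3. This proves the claim.

By Lemma 7, $t$ has no in-edge of color 2. As a vertex of a child, it has none of color 1. Hence *partners never fail*.

Moreover, *distinct critical vertices have distinct partners*. Suppose that $t$ is the partner of both $v$ and $v'\ne v$. A critical vertex of type $i$ with partner $t$ is the head of $e_{i+2}(t)$, so the two types differ. Up to symmetry, $v$ has type 1 and $v'$ has type 2.

Consider top color 2. Since $e_3(t)=tv$ is unidirected, the left child of $v'$ consists of $t$ alone and has attachments $v$ and $v'$. Since $v'$ is a leader, the head of its leftmost lower edge $e_3(v')$ is active just after $v'$ is inserted. By Lemma 3(1), this head is $v$. So a second edge enters $v$ in color 3, a contradiction.

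Let $c$ be the number of critical vertices. We have shown that $c\le\nu/2$ and
$$F-\frac P2\le\sum_v\Big(f(v)-\frac{W(v)}2\Big)\le\frac32c+\frac12(\nu-2c)\le\frac34\nu .$$
If any of these inequalities is strict, (2) holds.

*The case of equality.* Now every internal vertex is critical or a partner, and $F=2c>0$. Each critical vertex has exactly one outgoing edge of positive weight, which is unidirected, and no other edge has positive weight. A critical vertex fails for both colors that this edge does not carry, and it has exactly one in-edge in each of them.

By symmetry, some critical vertex has type 1. Choose such a vertex $v$ in the earliest possible chain for top color 1. Its edge of positive weight is $e_2(v)$. Let $bv$ be its middle edge for top color 1. No other edge enters $v$ in color 1. For top color 3, $v$ fails to the right, and $b$ belongs to its right child.

The vertex $b$ is not the partner of any critical vertex $v'$:

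- If $v'$ had type 1, it would precede $b$, and hence $v$, for top color 1.
- If $v'$ had type 2, it would be the head of $e_1(b)$, which is $v$.
- If $v'$ had type 3, the chain of $b$ for top color 3 would be a left child.

So $b$ is critical. No edge enters it in color 3. Therefore its edge of positive weight is $e_3(b)$, and it has exactly one in-edge of color 2. By the reflected form of Lemma 7, the completion has a directed cycle through $b$, $v$, and at most one further vertex of $K$. It leaves $b$ through $e_1(b)$ and leaves $v$ through $e_3(v)$. Reverse this cycle to obtain a new wood.

At each of $b$ and $v$, the outgoing edge of positive weight remains outgoing, and one of its neighbors in the rotation becomes outgoing. Neither of these two edges satisfies (∗). The third outgoing edge was outgoing before and has weight 0. So $b$ and $v$ never fail in the new wood.

A partner that is not on the cycle keeps its outgoing edges. Its in-edges therefore still have at most one color, and it never fails. Thus at most $c-2+1$ vertices fail in the new wood, each for at most two top colors. So $F$ has decreased, and (2) holds. ∎
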